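# Defining relations for the non-symmetric Yang-Baxter algebra of the quantum nonlinear Schrödinger model

Claude

*Autonomous unpublished manuscript*

## Abstract

Vlaar extended the entries of the monodromy matrix of the quantum nonlinear Schrödinger (QNLS) model to non-symmetric functions and showed that some of the Yang-Baxter relations survive. We determine all relations among these operators and the permutations, give a basis of the algebra they generate, and describe its connection with the Yangian. The new relations yield commuting transfer matrices on non-symmetric functions. With these we prove that the coordinate Bethe ansatz on the circle is complete for attractive as well as repulsive coupling, and for any permutation symmetry.

## 1 Introduction

The QNLS model of Lieb and Liniger [LL] concerns $N$ particles on a circle which interact only when they meet. We fix $J=[-L/2,L/2]$ and a real coupling constant $\gamma\neq0$ of either sign. The Hamiltonian is
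$$H_\gamma=-\sum_j\partial_j^2+2\gamma\sum_{j<k}\delta(x_j-x_k).$$
Its eigenfunctions are the continuous functions $f$ on $(\mathbb R/L\mathbb Z)^N$ which are eigenfunctions of the Laplacian off the hyperplanes $x_j=x_k$, and for which $(\partial_j-\partial_k)f$ jumps by $2\gamma f$ across them. We write $\mathfrak h_N=L^2(J^N)$, and $\mathcal H_N$ for its symmetric part.

### 1.1 The non-symmetric Yang-Baxter algebra

In the quantum inverse scattering method [Sk], the Bethe wavefunctions $\Psi_{\boldsymbol\lambda}$ are created by one of four operators $A,B,C,D$, whose relations are encoded in the Yang-Baxter equation. A second method uses the degenerate affine Hecke algebra (dAHA) and obtains $\Psi_{\boldsymbol\lambda}$ by symmetrizing a pre-wavefunction $\psi_{\boldsymbol\lambda}$ [G, HO, KH].

Vlaar [V1, V2] linked the two methods through operators $a,b^\pm,c^\pm,d$ on the spaces $\mathfrak h_N$, of which $b^\pm$ create the pre-wavefunctions. In [V1, Thm. 5.3.5] he proved twelve commutation relations on the closed span of the $\psi_{\boldsymbol\lambda}$. The $AD$-, $BC$-, $CB$- and $DA$-relations have no counterpart among them, and the operators $a+d$ do not commute. The connection with the Yangian was left as an open problem [V1, Ch. 6].

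### 1.2 Completeness

For $\gamma>0$, Dorlas [Do] proved that the Bethe wavefunctions form an orthogonal basis of $\mathcal H_N$. The extensions to other boundary conditions in [E, vD2] also assume repulsion. For $\gamma<0$, completeness is known on the line [O, HO]. On the circle it is recorded as open in [vD1] and [V1, Ch. 1], and we know of no later proof.

### 1.3 Present work

We adjoin the permutations and the derivatives in the spectral parameter to Vlaar's operators, and we keep track of the particle number. Our results are as follows.

- Four families of relations, (R0)–(R3), hold on the whole of each $\mathfrak h_N$ (Thm. 2.4). **They are defining relations**: every identity among the operators follows from them, and the algebra has an explicit basis (Thm. 4.4).
- The operators are components of a $\mathfrak{gl}_n$ monodromy matrix and of its quantum minors. For every $n\ge2$, the Yangian relation and the value of the quantum determinant are the only relations among the entries of this matrix (Thm. 5.2).
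- For either sign of $\gamma$, the spaces $\mathfrak h_N$ and $\mathcal H_N$ have orthogonal bases of Bethe eigenfunctions (Thms. 6.3 and 6.4).

Several tools are borrowed. The multicomponent monodromy matrix and its Yang-Baxter equation go back to Kulish [K]; see also [Sl]. We derive the latter by Sklyanin's normal-ordering argument [Sk], written with Maassen's kernels [Ma]. Quantum minors are treated in [Mo]. Prop. 3.1 and Lemma 5.1 are variations on the Drinfeld functor [Dr, A, BI]. Describing a spectrum by Baxter's $TQ$-equation is familiar from spin chains [MTV].

### 1.4 Outline

Section 2 derives the relations and Section 3 treats the dAHA. Sections 4 and 5 show that there are no further relations. Section 6 deals with completeness, and Section 7 lists some open problems.

## 2 The quantum inverse scattering method

### 2.1 The non-symmetric integral operators

**Notation (Labels).** For a finite set $S$ of positive integers put $\mathfrak h_S=L^2(J^S)$. A bijection $S\to S'$ acts by renaming variables. The label $0$ stands for "no particle". We use the spectral parameter $u=-\mathrm i\lambda$.

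**Definition 2.1.** Let $\alpha\in S$ and $\beta\notin S\cup\{0\}$. Write $\mathsf C$ for the chain of inequalities $x_{i_1}>y_{i_1}>\dots>x_{i_k}>y_{i_k}$. Each operator in the table sends $f\in\mathfrak h_S$ to
$$\sum_{k\ge0}\gamma^k\sum_{i_1,\dots,i_k}\int e^{u(\sum y-\sum x)}f\,\mathrm dy .$$
The $i_m$ are distinct elements of $S$, different from $\alpha$ where $\alpha$ occurs. The integral is restricted by the indicated chain, and the sums in the exponent run over the variables of that chain. The $i$-th argument of $f$ is $y_i$ if $y_i$ occurs in the chain, and $x_i$ otherwise.

| operator | chain | target |
|---|---|---|
| $e^{-uL/2}a(u)$ | $\mathsf C$ | $\mathfrak h_S$ |
| $b_\beta(u)$ | $\mathsf C>x_\beta$ | $\mathfrak h_{S\cup\beta}$ |
| $c_\alpha(u)$ | $y_\alpha>\mathsf C$ | $\mathfrak h_{S\setminus\alpha}$ |
| $r_\alpha(u)$ | $y_\alpha>\mathsf C>x_\alpha$ | $\mathfrak h_S$ |

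Reversing all inequalities in the first three rows defines $e^{uL/2}d(u)$, $b^-_\beta(u)$ and $c^-_\alpha(u)$.

These operators are bounded and entire in $u$. Up to the numbering of the variables, $a,b,c,d,b^-,c^-$ are the operators $a,b^+,c^+,d,b^-,c^-$ of [V1, Sect. 5.1], with $c^\pm$ normalized to be adjoint to $b^\mp$. The operator $r_\alpha$ is an addition.

For $i\in S\cup\{0\}$ and $j\notin S$, we define an operator $U_{ij}(u)$ on $\mathfrak h_S$ which removes $i$ and creates $j$:
$$U_{00}=e^{uL/2}a,\quad U_{0\beta}=\gamma e^{uL/2}b_\beta,\quad U_{\alpha0}=e^{uL/2}c_\alpha,\quad U_{\alpha\beta}=\gamma\,(\alpha\to\beta)\,r_\alpha. \tag{2.1}$$
Here $(\alpha\to\beta)$ renames $\alpha$ as $\beta$.

### 2.2 The monodromy matrix

Let $\Gamma_N$ be the set of $N$-element subsets of $J\times\{1,\dots,M\}$, with $1/N!$ times the product measure. We call the second coordinate the colour. Put $\Gamma=\bigsqcup_N\Gamma_N$, and let $\mathcal F_M$ be the algebraic direct sum of the $L^2(\Gamma_N)$. For $S\subset\{1,\dots,M\}$, the space $\mathfrak h_S$ is the summand with one particle of each colour in $S$ and no others.

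Let $k(\sigma,\rho)$ be a kernel on $\Gamma^2$ which is bounded for fixed cardinalities and vanishes when they differ too much. It defines an operator on $\mathcal F_M$ and a *symbol*:
$$f\mapsto\Big(\omega\mapsto\sum_{\sigma\subset\omega}\int_\Gamma k(\sigma,\rho)f((\omega\setminus\sigma)\cup\rho)\,\mathrm d\rho\Big),\qquad (\phi,\chi)\mapsto\iint k(\sigma,\rho)\prod_\sigma\phi\prod_\rho\chi .$$
The symbol determines the kernel. So does the operator, by induction on $|\rho|$.

Let $K,Z_\alpha^+,Z_\alpha^-$ be endomorphisms of degrees $0,1,-1$ of a finite-dimensional graded space. Define $W(K,Z^+,Z^-)$ by the kernel
$$e^{(L/2-t_1)K}Z_1e^{(t_1-t_2)K}Z_2\cdots Z_pe^{(t_p+L/2)K}. \tag{2.2}$$
Here $t_1>\dots>t_p$ are the positions of the points of $\sigma\cup\rho$. A point of colour $\alpha$ contributes $Z_\alpha^+$ if it lies in $\sigma$ (a creation) and $Z_\alpha^-$ if it lies in $\rho$ (an annihilation). The symbol of $W$ is the ordered exponential of $K+\sum_\alpha(\phi_\alpha Z_\alpha^++\chi_\alpha Z_\alpha^-)$.

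**Lemma 2.2.** With subscripts indicating tensor factors,
$$W(K,Z^\pm)_1\,W(K',Z'^\pm)_2=W\Big(K_1+K_2'+\sum_\alpha Z_\alpha^-\otimes Z_\alpha'^+,\ Z_1^\pm+Z_2'^\pm\Big).$$

*Proof.* Let $\eta$ be the set of points created by the right factor and annihilated by the left one. The product has kernel
$$\sum_{\sigma=\sigma_1\sqcup\sigma_2,\ \rho=\rho_1\sqcup\rho_2}\int_\Gamma k(\sigma_1,\rho_1\cup\eta)\otimes k'(\sigma_2\cup\eta,\rho_2)\,\mathrm d\eta .$$
The sum produces $Z_1^\pm+Z_2'^\pm$ at each point of $\sigma\cup\rho$. Each point of $\eta$ inserts $C=\sum_\alpha Z_\alpha^-\otimes Z_\alpha'^+$. In a gap of length $\ell$, the integral over $\eta$ is therefore the Dyson series of $e^{\ell(K_1+K_2'+C)}$, which terminates because of the grading. ∎

Let $E=\mathbb C^{M+1}$, with matrix units $e_{ij}$ ($0\le i,j\le M$). The monodromy matrix is $T(u)=W(ue_{00},\gamma e_{0\alpha},e_{\alpha0})$. Multiplying out (2.2), we find on $\mathfrak h_S$
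$$T_{ij}=U_{ij}\ \ (i\in S\cup\{0\},\ j\notin S),\qquad T_{\alpha\alpha}=1+\gamma r_\alpha\ \ (\alpha\in S),\qquad T_{\beta j}=\delta_{\beta j}\ \ (\beta\notin S\cup\{0\}). \tag{2.3}$$
Put $E_{ij}=\sum_qe_{ij}^{(q)}$. By Lemma 2.2,
$$T_1(u_1)\cdots T_k(u_k)=W(K_k,\gamma E_{0\alpha},E_{\alpha0}),\qquad K_k=\sum_qu_qe_{00}^{(q)}+\gamma\sum_{p<q}\sum_\alpha e_{\alpha0}^{(p)}e_{0\alpha}^{(q)}. \tag{2.4}$$

**Lemma 2.3.** Let $\mathcal P$ be the flip and $\check R_p=(u_p-u_{p+1})\mathcal P_{p\,p+1}-\gamma$.

1. $\check R_pK_k(\mathbf u)=K_k(s_p\mathbf u)\check R_p$.
2. $K_k(u,u+\gamma,\dots,u+(k-1)\gamma)=uE_{00}$ on $\Lambda^kE$.

*Proof.* Part 1 reduces to $k=2$. There the only nontrivial case is the span of $e_0\otimes e_\alpha$ and $e_\alpha\otimes e_0$, where $K_2=\begin{pmatrix}u_1&0\\ \gamma&u_2\end{pmatrix}$ and the identity is immediate. For part 2, note that $\sum_\alpha e_{\alpha0}^{(p)}e_{0\alpha}^{(q)}=e_{00}^{(q)}\mathcal P_{pq}-e_{00}^{(p)}e_{00}^{(q)}$ acts on $\Lambda^kE$ as $-e_{00}^{(q)}$. ∎

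### 2.3 Commutation relations

**Notation (Divided differences and minors).** Put $\tilde\Delta F=(F(u,v)-F(v,u))/(u-v)$ and
$$|U|^{i_1\dots i_k}_{j_1\dots j_k}(u)=\sum_{\pi\in S_k}\operatorname{sgn}(\pi)\,U_{i_1j_{\pi(1)}}(u)\,U_{i_2j_{\pi(2)}}(u+\gamma)\cdots U_{i_kj_{\pi(k)}}(u+(k-1)\gamma).$$
For $I\subset S$, listed in increasing order, let $I'$ be a copy of $I$ made of unused labels, and let $\varrho$ rename $I'$ as $I$. Put $G_I=\varrho\,|U|^I_{I'}$, and $G_I^{ij}=\varrho\,|U|^{i,I}_{j,I'}$ for $i\notin I$.

**Theorem 2.4 (Non-symmetric Yang-Baxter relations).** The following hold on $\mathfrak h_S$:
$$wU_{ij}(u)=U_{w(i)w(j)}(u)\,w, \tag{R0}$$
$$[U_{ij}(u),U_{kl}(v)]=\gamma\tilde\Delta\big(U_{kj}(u)U_{il}(v)\big), \tag{R1}$$
$$U_{\beta j}(u)U_{i\beta}(v)=\gamma\,\frac{U_{ij}(u)-U_{ij}(v)}{u-v}, \tag{R2}$$
$$\sum_{I\subset S}G_I^{00}(u)=e^{uL}. \tag{R3}$$
Here $w$ permutes the nonzero labels, $i,k\in S\cup\{0\}$, and $j,l,\beta\notin S$ with $\beta\ne0$. The nonzero labels among $i,j,k,l,\beta$ are distinct. Furthermore,
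$$e^{uL/2}d=\sum_{I\subset S}G_I,\qquad \gamma e^{uL/2}b_\beta^-=\sum_{I\subset S}G_I^{0\beta},\qquad e^{uL/2}c_\alpha^-=\sum_{I\subset S\setminus\alpha}G_I^{\alpha0}. \tag{2.5}$$

*Proof.* (R0) is clear. Take $M$ larger than all labels involved. Since $\check R_1$ commutes with the $E_{ij}$, Lemma 2.3(1) gives $\check R_1T_1(u)T_2(v)=T_1(v)T_2(u)\check R_1$. In entries,
$$[T_{ij}(u),T_{kl}(v)]=\gamma\tilde\Delta\big(T_{kj}(u)T_{il}(v)\big). \tag{2.6}$$
By (2.3) this restricts to (R1), and the case $i=l=\beta$ restricts to (R2).

Let $\mathsf T$ be the symbol of $T(u)$. By Lemma 2.3(2), the restriction of $T_1(u)\cdots T_k(u+(k-1)\gamma)$ to $\Lambda^kE$ has symbol $\Lambda^k\mathsf T$. Thus the symbol of a quantum minor is the ordinary minor of $\mathsf T$. In particular, Liouville's formula $\det\mathsf T=e^{uL}$ gives
$$|T|^{0\dots M}_{0\dots M}(u)=e^{uL}. \tag{2.7}$$

Put $\mathsf U=\mathsf T-\operatorname{diag}(0,1,\dots,1)$, so that $\det\mathsf T=\sum_I\det\mathsf U^{0,I}_{0,I}$. For $\iota\neq0$, every term in row $\iota$ of $\mathsf U$ begins with an annihilation of colour $\iota$. The summand indexed by $I$ therefore acts as zero on $\mathfrak h_S$ unless $I\subset S$.

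Every term in column $\iota$ ends with a creation of colour $\iota$. Giving this last point the colour $\iota'$ and renaming afterwards does not change the operator. It turns the symbol into $\det\mathsf U^{0,I}_{0,I'}=\det\mathsf T^{0,I}_{0,I'}$. Hence the summand acts as $G_I^{00}$, which proves (R3).

Finally, $\mathsf T^{-1}$ is the reverse-ordered exponential of the negated matrix. Its entries $(0,0)$, $(0,\beta)$, $(\alpha,0)$ therefore correspond on $\mathfrak h_S$ to $e^{-uL/2}d$, $-\gamma e^{-uL/2}b^-_\beta$ and $-e^{-uL/2}c^-_\alpha$. Applying Cramer's rule and expanding the cofactors in the same way gives (2.5). ∎

Exchanging the roles of the two factors in (R1) gives the equivalent form
$$[U_{ij}(u),U_{kl}(v)]=-\gamma\tilde\Delta\big(U_{il}(u)U_{kj}(v)\big). \tag{R1$'$}$$

**Example 2.5.** Put $\tilde d(u)=e^{-uL/2}\big(1+\gamma\sum_\alpha r_\alpha(u)\big)$. On symmetric functions the labels of the $y_i$ are immaterial, so there $\tilde d=d=D$. By (R1$'$),
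$$[a(u),\tilde d(v)]=-\gamma^2\sum_\alpha\tilde\Delta\big(b_\alpha(u)c_\alpha(v)\big).$$
So the $AD$-relation does extend, provided that $D$ is extended by $\tilde d$.

### 2.4 The transfer matrix

On $\mathfrak h_N$ define
$$t(u)=U_{00}(u)+1+\gamma\sum_{\alpha=1}^Nr_\alpha(u).$$
It restricts to $e^{uL/2}(A_\lambda+D_\lambda)$ on $\mathcal H_N$.

**Proposition 2.6 (Commuting transfer matrices).** The operator $t(u)$ commutes with all $t(v)$ and $t(v)^*$, with $S_N$, and with the simultaneous rotations of all particles around the circle.

*Proof.* By (2.3), $t(u)=\operatorname{Tr}T(u)-(M-1)$. Since $\check R_1$ is generically invertible, $[t(u),t(v)]=0$. The trace of (2.2) depends only on the cyclic arrangement of the points and their gaps, which gives rotation invariance. Invariance under $S_N$ follows from (R0).

The entrywise adjoint of $T(v)$ is conjugate, by a diagonal matrix, to $T'=W(\bar ve_{00},-\gamma e_{\alpha0},-e_{0\alpha})$. Put
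$$\Pi=\sum_{i,j}e_{ij}\otimes e_{ij},\qquad p=e_{00}\otimes e_{00},\qquad z=u+\bar v-\gamma M.$$
By Lemma 2.2, $T_1T_2'$ and $T_2'T_1$ have the same $Z^\pm$, and $\Pi Z^\pm=Z^\pm\Pi=0$. Their matrices $K$ are
$$K=ue_{00}^{(1)}+\bar ve_{00}^{(2)}-\gamma(\Pi p-p),\qquad K'=ue_{00}^{(1)}+\bar ve_{00}^{(2)}-\gamma(p\Pi-p).$$
We have $\Pi K=z\Pi p$ and $K'\Pi=zp\Pi$, so $(z+\gamma\Pi)K=K'(z+\gamma\Pi)$. The two products are thus generically conjugate, and their traces agree. ∎

## 3 The degenerate affine Hecke algebra

Consider the algebra $\mathbb C(X_1,\dots,X_N)\otimes\mathbb CS_N$ with cross relation
$$s_jf-(s_j\cdot f)s_j=-\gamma\,\frac{f-s_j\cdot f}{X_j-X_{j+1}} .$$
Symmetric functions are central, in particular
$$Q(u)=\prod_j(X_j-u).$$
Taking polynomial coefficients gives the dAHA $\mathfrak H_N$. Let $\mathcal R$ be the algebra of rational functions of one variable which are bounded at infinity. Divided differences preserve $\mathcal R^{\otimes N}$, so $\mathfrak H_N^\circ=\mathcal R^{\otimes N}\otimes\mathbb CS_N$ is another subalgebra. The elements $Y_\alpha=s_{1\alpha}X_1s_{1\alpha}$ satisfy
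$$wY_\alpha w^{-1}=Y_{w(\alpha)},\qquad X_m=Y_m+\gamma\sum_{l<m}s_{lm},\qquad [Y_\alpha,Y_\beta]=-\gamma(Y_\alpha-Y_\beta)s_{\alpha\beta}. \tag{3.1}$$

### 3.1 A presentation by resolvents

**Notation (Presentations).** A *local functional* is a finite linear combination of evaluations of derivatives at points. In a presentation, a family $U(u)$ contributes generators $U^{(p)}(u)$ for all $u\in\mathbb C$ and $p\ge0$. A relation stands for all its images under local functionals. Divided differences are allowed, since composing with them preserves locality.

Relations (R0), (R2) and (R1$'$) give, for $\alpha\ne\beta$,
$$wr_\alpha w^{-1}=r_{w(\alpha)},\quad r_\alpha(u)r_\alpha(v)=\frac{r_\alpha(u)-r_\alpha(v)}{u-v},\quad [r_\alpha(u),r_\beta(v)]=-\gamma\tilde\Delta\big(r_\beta(u)r_\alpha(v)\big)s_{\alpha\beta}. \tag{3.2}$$
Let $\mathrm{Alt}_I$ be the signed sum of the permutations of $I=\{\iota_1<\dots<\iota_k\}$. By (R0),
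$$G_I(u)=\gamma^k\,\mathrm{Alt}_I\;r_{\iota_1}(u)\,r_{\iota_2}(u+\gamma)\cdots r_{\iota_k}(u+(k-1)\gamma).$$

**Proposition 3.1.** The algebra generated by $S_N$ and the $r_\alpha(u)$ subject to (3.2) is isomorphic to $\mathfrak H_N^\circ$, via $r_\alpha(u)\mapsto(Y_\alpha-u)^{-1}$. The products $\prod_{\iota\in I}r_\iota^{(p_\iota)}(u_\iota)\,w$ with increasing labels form a basis. Moreover,
$$\sum_IG_I(u)=\frac{Q(u-\gamma)}{Q(u)}. \tag{3.3}$$

*Proof.* The last relation in (3.2) can be written as
$$(u-v+\gamma s_{\alpha\beta})\,r_\alpha(u)r_\beta(v)=r_\beta(v)r_\alpha(u)\,(u-v+\gamma s_{\alpha\beta}).$$
For resolvents, clearing denominators turns this into the last identity in (3.1). So the homomorphism exists.

*Spanning.* In a product with distinct labels, the last relation in (3.2) exchanges two neighbouring labels. The transposition it introduces commutes with the other factors. Such a product can therefore be rewritten with its labels in any prescribed order, with permutations on the right. To multiply it on the left by $r_\alpha$, bring the label $\alpha$ to the front if it occurs, use the second relation, and reorder.

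*Independence.* Expand in powers of the $X_j^{-1}$. Divided differences raise the order of vanishing, so $f(Y_\alpha)$ and $f(X_\alpha)$ have the same leading term for $f\in\mathcal R$. A finite-dimensional subspace of $\mathcal R$ has a basis with distinct orders at infinity. For $f_j$ in such a basis, the products $f_1(Y_1)\cdots f_N(Y_N)w$ have distinct leading monomials. Hence the homomorphism is injective.

*The identity (3.3).* We first show
$$G_{\{1,\dots,k\}}=\gamma^k\,\mathrm{Alt}_{\{1,\dots,k\}}\prod_{l\le k}(X_l-u)^{-1}.$$
Put $Z_m=\mathrm{Alt}_{\{1,\dots,k\}}\prod_{l\le m}(X_l-u)^{-1}$. It is antisymmetric under right multiplication by $S_m$. Hence (3.1) gives $Z_m(Y_m-u-(m-1)\gamma)=Z_m(X_m-u)=Z_{m-1}$, as required. It follows that $wG_Iw^{-1}=G_{wI}$, and that $G_I$ is antisymmetric on the right under permutations of $I$.

For $I\subset\{1,\dots,m-1\}$, Eqn. (3.1) now yields
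$$G_{I\cup m}(X_m-u)=\gamma\Big(1-\sum_{l\in I}s_{lm}\Big)G_I+\gamma\sum_{l<m,\ l\notin I}s_{lm}G_{I\cup l}.$$
When we sum over $I$, the terms with transpositions cancel. By induction on $m$,
$$\sum_{I\subset\{1,\dots,m\}}G_I=\prod_{j\le m}\Big(1+\frac\gamma{X_j-u}\Big).$$

*Surjectivity.* The image contains these products. The isomorphism $s_j\mapsto-s_j$ between the algebras with couplings $\gamma$ and $-\gamma$ shows that it also contains $\prod_{j\le m}\big(1-\gamma/(X_j-u+\gamma)\big)$, which are their inverses. So it contains every $(X_m-u)^{-1}$. ∎

### 3.2 The propagation operator and the pre-wavefunction

Put $(I_{jk}f)(\mathbf x)=\int_0^{x_j-x_k}f(\mathbf x-y(\mathbf e_j-\mathbf e_k))\,\mathrm dy$. We use the following facts from [V1, Sects. 3.4–3.6 and Thm. 5.2.2]; see also [G, EOS].

- The assignments $s_j\mapsto s_j+\gamma I_{j\,j+1}$ and $X_j\mapsto-\partial_j$ represent $\mathfrak H_N$. Write $w_\gamma$ for the image of $w$.
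- The propagation operator $P_\gamma$ equals $w^{-1}w_\gamma$ on the alcove $w^{-1}\{x_1>\dots>x_N\}$. It satisfies $wP_\gamma=P_\gamma w_\gamma$, and on each alcove it commutes with symmetric polynomials in the $\partial_j$.
- For analytic $g$, the function $P_\gamma g$ is continuous and satisfies the jump conditions.
- With $v_j=-\mathrm i\lambda_j$, the pre-wavefunction is $\psi_{\boldsymbol\lambda}=P_\gamma e^{-\sum v_jx_j}=b_1(v_1)\cdots b_N(v_N)1$.

**Lemma 3.2.** $P_\gamma$ is bounded and invertible on $\mathfrak h_N$.

*Proof.* Use the equivalent norm $\|e^{-\kappa|\mathbf x|^2}f\|$, in which permutations and characteristic functions are contractions. In the coordinate $\xi=x_j-x_k$, the operator $I_{jk}$ has weighted kernel bounded by $e^{-\kappa(\xi^2-\eta^2)/2}1_{|\eta|<|\xi|\le L}$. Its norm therefore tends to $0$ as $\kappa\to\infty$. Each of the finitely many terms of $P_\gamma-1$ contains some $I_{jk}$, so $\|P_\gamma-1\|<1$ for large $\kappa$. ∎

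In particular the $\psi_{\boldsymbol\lambda}$ span a dense subspace, so the relations of [V1, Thm. 5.3.5] hold on each $\mathfrak h_N$. We claim no novelty for this elementary point.

Let $\mathfrak p_N$ be the image under $P_\gamma$ of the exponential polynomials. It is a dense subspace and an $\mathfrak H_N$-module, with $X_j=-P_\gamma\partial_jP_\gamma^{-1}$ and $X_j\psi_{\boldsymbol\lambda}=v_j\psi_{\boldsymbol\lambda}$.

## 4 The non-symmetric Yang-Baxter algebra

**Definition 4.1.** Let $\mathcal Y$ be the $\mathbb C$-linear category whose objects are the finite sets of labels. Its morphisms are generated by the bijections, composed as usual, and by symbols $U_{ij}(u)$, subject to (R0)–(R3). We define $a,b,c,r$ in $\mathcal Y$ by (2.1), and $d,b^-,c^-$ by (2.5).

A *normal monomial* from $S$ to $S'$ is a product
$$\prod_{\beta\in B}b_\beta^{(p_\beta)}(u_\beta)\ \prod_{\iota\in I}r_\iota^{(p_\iota)}(u_\iota)\ \,w\ \prod_{\alpha\in A}c_\alpha^{(q_\alpha)}(v_\alpha). \tag{4.1}$$
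Here $A\subset S$, $B\subset S'$, $I\subset S'\setminus B$, the map $w:S\setminus A\to S'\setminus B$ is a bijection, and labels increase within each product.

The *level* of a word in the generators is the least cardinality of a set it passes through. Let $\mathcal I_S$ be the ideal of $\mathcal Y(S,S)$ spanned by the words of level less than $|S|$. By Prop. 3.1 there is a homomorphism $\mathfrak H^\circ_{|S|}\to\mathcal Y(S,S)$.

**Lemma 4.2.** Every word of level $m$ is a linear combination of normal monomials of level at most $m$. Moreover,
$$U_{00}(u)\equiv e^{uL}\,\frac{Q(u+\gamma)}{Q(u)}\pmod{\mathcal I_S}. \tag{4.2}$$

*Proof.* A term of $G_I^{00}$ whose leftmost generator is not $U_{00}$ has a $b$ in that position, and so lies in $\mathcal I_S$. Hence (R3) gives $U_{00}(u)\sum_IG_I(u+\gamma)\equiv e^{uL}$. With (3.3) this proves (4.2), together with its derivatives.

Order the letters by $b<a<r<c$. By (R0) we may move bijections freely and assume that each created label has not been used before. Two adjacent letters then fall under (R2), which shortens the word, or under (R1).

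In the second case, a pair in decreasing order can be rewritten. Relation (R1) gives
$$rb\to br,\qquad ca\to ac,\qquad cb\to bc,\ ar,\qquad ra\to ar,\ bc,$$
and (R1$'$) gives $ab\to ba$ and $cr\to rc$. Each step lowers the word lexicographically, so the process stops. In every pair that we rewrite, the middle set is at least as large as one of the outer sets. The level therefore never increases.

We arrive at words $b\cdots b\,a\cdots a\,r\cdots r\,w\,c\cdots c$. Eliminate the $a$'s by (4.2), treating the error terms by induction on the level. Then order the middle part by Prop. 3.1, the $b$'s by (R1$'$) and the $c$'s by (R1). ∎

**Lemma 4.3.** The normal monomials are linearly independent as operators $\mathfrak h_S\to\mathfrak h_{S'}$.

*Proof.* For $\nu=(B,I,w,A)$, let $M_\nu(\mathbf u;\gamma)$ be the product (4.1) without derivatives, where $\mathbf u$ collects all spectral parameters. Suppose that $\sum_\nu\xi_\nu(M_\nu)=0$ for local functionals $\xi_\nu$, not all zero.

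We first shrink the interval. By Definition 2.1:

- the output configuration of $c$ lies in the convex hull of its input;
- the input of $b$ lies in the convex hull of its output;
- $r$ increases neither the largest nor the smallest coordinate.

So if the initial and final configurations in (4.1) lie in a subinterval, all intermediate ones do too. Hence the relation also holds for the operators built on $\varepsilon J$, for $0<\varepsilon\le1$. Rescaling to $J$ gives
$$\sum_\nu\varepsilon^{|I|+|A|}\,\xi_\nu\big(M_\nu(\varepsilon\mathbf u;\varepsilon\gamma)\big)=0.$$

Let $e$ be the minimum of $|I|+|A|+|\mathbf p|$ over the pairs $(\nu,\mathbf p)$ with $\xi_\nu(\mathbf u^{\mathbf p})\ne0$. The coefficient of $\varepsilon^e$ is a nontrivial relation among the Taylor coefficients of the $M_\nu(\mathbf u;0)$ at $\mathbf u=0$. With $z_\iota=y_{w^{-1}(\iota)}-x_\iota$ and $\theta$ the unit step function, their kernels are nonzero multiples of
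$$\prod_{\beta\in B}x_\beta^{p_\beta}\ \prod_{\iota\in I}\theta(z_\iota)z_\iota^{p_\iota}\prod_{\iota\in S'\setminus(B\cup I)}\delta(z_\iota)\ \prod_{\alpha\in A}y_\alpha^{q_\alpha}.$$

Choose a partial bijection $w$ which is maximal under inclusion among those occurring. Work near a generic interior point where all its $z_\iota$ vanish. There every kernel belongs to
$$\mathbb C[\mathbf x,\mathbf y_A]\otimes\bigotimes_\iota\big(\mathbb C[z_\iota]\oplus\theta(z_\iota)\mathbb C[z_\iota]\oplus\mathbb C\delta(z_\iota)\big).$$
Take each factor modulo $\mathbb C[z_\iota]$. Only terms whose partial bijection contains $w$, and hence equals $w$, survive. These are distinct basis vectors, a contradiction. ∎

**Theorem 4.4 (Defining relations).**

1. $\mathcal Y$ acts faithfully on the spaces $\mathfrak h_S$, and the normal monomials form a basis of $\mathcal Y(S,S')$.
2. $\mathcal Y(S,S)=\mathfrak H^\circ_{|S|}\oplus\mathcal I_S$.
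3. $\mathcal Y$ is generated by the bijections and $a,b,c$ with their derivatives.

Thus $\mathcal Y$ is exactly the category generated by the bijections and Vlaar's operators with their derivatives. Every identity among them on any $\mathfrak h_N$ follows from (R0)–(R3) and (2.5).

*Proof.* Parts 1 and 2 follow from Thm. 2.4, Prop. 3.1 and Lemmas 4.2 and 4.3.

For part 3, let $\mathcal V$ be the subcategory so generated, and use induction on $N=|S|$. By Lemma 4.2 and the induction hypothesis, $\mathcal I_S\subset\mathcal V$. We may therefore work in the quotient $\mathfrak H_N^\circ$.

By (4.2), $\mathcal V$ contains $Q(v+k\gamma)/Q(v)$ for all integers $k\ge0$. By interpolation it contains $Q(u)/Q(v)$ for all $u,v$. Relation (R1) for $[c,b]$ shows that it contains $U_{00}(u)r_1(v)-U_{00}(v)r_1(u)$. Multiplying these two elements gives
$$e^{uL}\,\frac{Q(u+\gamma)}{Q(v)}\,r_1(v)-\frac{U_{00}(v)}{Q(v)}\prod_{j\ge2}(X_j-u)\in\mathcal V\qquad\text{for all }u.$$
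This has the form $e^{uL}p(u)+q(u)$ with $p,q$ polynomial. Since $e^{uL}$ is not rational, $p(u)\in\mathcal V$ for all $u$. Taking $u=v-\gamma$ gives $r_1(v)\in\mathcal V$. The derivatives of $r_1(v)$ are multiples of its powers. ∎

## 5 The quantum determinant and the Yangian

Eqn. (2.6) is the defining relation of the Yangian of $\mathfrak{gl}_n$, where $n=M+1\ge2$. Here $T$ is expanded at finite points rather than at infinity. We now consider relations which hold for all particle numbers at once.

Put $\mathcal E_k=\operatorname{End}(E^{\otimes k})[u_1,\dots,u_k]$, and let $\epsilon$ span $\Lambda^nE$. For $F\in\mathcal E_k$ define
$$\Theta_pF=\check R_pF(\mathbf u)-F(s_p\mathbf u)\check R_p\quad(1\le p<k),$$
$$\Theta_0F=F(u,u+\gamma,\dots,u+M\gamma,\mathbf v)(\epsilon\otimes\cdot\,)\quad(k\ge n).$$
Fix $m$ and write $K=(K_k)_{k\le m}$. Let $\mathcal B$ be the unital subalgebra of $\bigoplus_{k\le m}\mathcal E_k$ generated by all $\operatorname{ad}_K^r(E_{0\alpha})$ and $\operatorname{ad}_K^r(E_{\alpha0})$.

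**Lemma 5.1.** $\mathcal B$ consists precisely of the sequences $(F_k)$ with
$$\Theta_pF_k=0\quad(p\ge1),\qquad\Theta_0F_k=\epsilon\otimes F_{k-n}(\mathbf v). \tag{5.1}$$

*Proof.* The solutions of (5.1) form an algebra containing $E_{0\alpha}$ and $E_{\alpha0}$. By Lemma 2.3, $\Theta_pK_k=0$ for $p\ge1$ and $\Theta_0K_k=\epsilon\otimes(u+K_{k-n})$. So this algebra is stable under $\operatorname{ad}_K$ and contains $\mathcal B$.

For the converse we use induction on the degree in $\mathbf u$. The leading terms of the generators of $\mathcal B$ generate the image of $U(\mathfrak{sl}_n[z])$, where $Zz^r$ acts as $\sum_qu_q^rZ^{(q)}$. The leading term $F$ of a solution of (5.1), of degree $e$ say, solves (5.1) with $\gamma=0$. It suffices to show that $F$ lies in this image.

Let $g(z)=\sum_rg^{(r)}z^r$ be a matrix of commuting indeterminates, and give $g^{(r)}$ weight $r$. Write $\det g(z)=\sum_rD_rz^r$. By the first condition in (5.1), the rule
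$$\ell_F\big(g(u_1)\otimes\dots\otimes g(u_k)\big)=F_k(\mathbf u)$$
defines a functional on polynomials of degree at most $m$. It is supported on the finite-dimensional part of weight $e$. By the second condition, it kills $q\,(D_r-\delta_{r0})$ whenever $\deg q\le m-n$.

Under the same rule, elements of $U(\mathfrak{sl}_n[z])$ give invariant derivatives at $g=1$. By duality it is enough to show that $\ell_F(p)=0$ for every $p$ of weight $e$ and degree at most $m$ which they all kill.

Such a $p$ vanishes on the connected group $SL_n(\mathbb C[z]/z^{e+1})$. The equations $D_r=\delta_{r0}$ ($r\le e$) have independent differentials there, so
$$p=\sum_{r\le e}q_r(D_r-\delta_{r0}).$$
It remains to arrange that $\deg q_r\le m-n$.

Let $\Omega$ be the cyclic shift matrix with one of its entries $1$ replaced by $z$, so that $\Omega^n=z$. If $s$ is the least index with $c_s\ne0$, then $\det\sum_{j\le e}c_j\Omega^j=\pm c_s^nz^s+O(z^{s+1})$. Hence the cone $D_0=\dots=D_e=0$ meets a linear space of dimension $e+1$ only in $0$. Therefore $D_0,\dots,D_e$ is a regular sequence.

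If $\max_r\deg q_r>m-n$, the components of that degree form a syzygy of the $D_r$. They therefore equal $\sum_sh_{rs}D_s$ with $h$ antisymmetric and homogeneous. Subtracting $\sum_sh_{rs}(D_s-\delta_{s0})$ from $q_r$ lowers the maximal degree and leaves $p$ unchanged. ∎

**Theorem 5.2 (Faithfulness).** The algebra generated by symbols $T_{ij}(u)$, $0\le i,j\le M$, subject to (2.6) and (2.7), acts faithfully on $\mathcal F_M$.

*Proof.* An element of the free algebra has the form $\sum_{k\le m}\xi_k\big(T_1(u_1)\cdots T_k(u_k)\big)$, with $\xi_k$ a local functional on $\mathcal E_k$. Suppose it acts as zero. We use induction on $m$, the case $m=0$ being trivial.

By (2.4), $\sum_k\xi_k$ kills all the kernels (2.2). With $Z(s)=e^{sK}Ze^{-sK}$, these equal
$$Z_1(L/2-t_1)\cdots Z_p(L/2-t_p)\,e^{LK}$$
and are entire in the $t_q$. Taking Taylor coefficients shows that $\sum_k\xi_k$ kills $\mathcal Be^{LK}$.

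Combine the maps $\Theta_p$ on $\mathcal E_m$, including $\Theta_0$ if $m\geq n$, into one map $\Theta:\mathcal E_m\to\mathcal N$. If $F\in\ker\Theta$, then $(0,\dots,0,F)\in\mathcal B$ by Lemma 5.1, so $\xi_m(Fe^{LK_m})=0$. The space $\ker\Theta$ is stable under right multiplication by $K_m$. Also $\xi_m$ factors through a finite-dimensional quotient algebra, in which $e^{-LK_m}$ is a polynomial in $K_m$. Hence $\xi_m$ vanishes on $\ker\Theta$.

Now $\Theta$ is a homomorphism of finitely generated modules over $\mathbb C[\mathbf u]^{S_m}$, and $\xi_m$ kills $\mathfrak b\mathcal E_m$ for an ideal $\mathfrak b$ of finite codimension. By the Artin-Rees lemma, $\mathfrak b^s\mathcal N\cap\operatorname{im}\Theta\subset\mathfrak b\operatorname{im}\Theta$ for some $s$. Therefore $\xi_m=\sum_p\eta_p\circ\Theta_p$ with local functionals $\eta_p$.

The terms with $p\ge1$ are consequences of (2.6). At $u_{p+1}=u_p+\gamma$ we have $\check R_p=-\gamma(1+\mathcal P)$, so (2.6) makes $T_1(u)\cdots T_n(u+M\gamma)\epsilon$ antisymmetric. By (2.7) it equals $e^{uL}\epsilon$. The term with $p=0$ is thus congruent to an element of degree $m-n$, and the induction hypothesis applies. ∎

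**Remark 5.3.** For $M=1$, this says that the Yang-Baxter equation and the value of the quantum determinant are the only relations among $A,B,C,D$ on the bosonic Fock space.

## 6 Completeness of the Bethe ansatz

### 6.1 The non-symmetric case

**Lemma 6.1 ($TQ$-equation).** There is a polynomial $h(u)$ with coefficients in $\mathfrak H_N$ such that
$$Q(u)\,t(u)\,\psi_{\boldsymbol\lambda}=\big(e^{uL}Q(u+\gamma)+h(u)\big)\psi_{\boldsymbol\lambda}$$
whenever $u,v_1,\dots,v_N$ are distinct.

*Proof.* The operator $Q(u)$ kills every pre-wavefunction which has $u$ among its parameters $v_j$. We write $\equiv$ for equality modulo these. By (R1$'$),
$$U_{00}(u)U_{0\beta}(v)=\frac{v-u-\gamma}{v-u}U_{0\beta}(v)U_{00}(u)+\frac\gamma{v-u}U_{0\beta}(u)U_{00}(v).$$
Hence $U_{00}(u)\psi_{\boldsymbol\lambda}\equiv e^{uL}\prod_j\frac{v_j-u-\gamma}{v_j-u}\,\psi_{\boldsymbol\lambda}$. By (R2), $r_1(u)\psi_{\boldsymbol\lambda}\equiv(v_1-u)^{-1}\psi_{\boldsymbol\lambda}$. The span of the $\psi_{w\boldsymbol\lambda}$ is stable under $S_N$, and $Q(u)$ is central. So we may take
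$$h(u)=Q(u)+\gamma\sum_\alpha s_{1\alpha}\prod_{j\ge2}(X_j-u)\,s_{1\alpha}.\qquad∎$$

**Lemma 6.2.** Let $V\subset L^2(J^N)$ be a closed subspace. Suppose it is stable under all symmetric polynomials in the $\partial_j$, acting on distributions in the open cube. Then $\dim V<\infty$.

*Proof.* These operators are bounded on $V$ by the closed graph theorem. They include the powers of the Laplacian. By interior elliptic estimates, the elements of $V$ are smooth and
$$m(\mathbf x)=\sup\big\{|\partial^{\mathbf p}g(\mathbf x)|:\ g\in V,\ \|g\|\le1,\ p_1,\dots,p_N<N\big\}$$
is finite and continuous in the open cube.

With $e_k$ the elementary symmetric polynomials, we have $\partial_j^N=\sum_{k\ge1}(-1)^{k-1}\partial_j^{N-k}e_k(\partial)$. So the gradient of each $\partial^{\mathbf p}g$ above is bounded by a constant times $m(\mathbf x)$. Gronwall's inequality along rays from $0$ shows that $m$ is bounded, by $C$ say. An orthonormal family in $V$ then satisfies $\sum_i|g_i(\mathbf x)|^2\le C^2$. Integrating gives $\dim V\le C^2L^N$. ∎

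**Theorem 6.3 (Completeness).** The space $\mathfrak h_N$ is the orthogonal sum of the joint eigenspaces of the $t(u)$, and these are finite-dimensional. To each belongs a $\boldsymbol\lambda\in\mathbb C^N$ such that its elements have the form $P_\gamma g$, where $g$ is an exponential polynomial with
$$p(-\mathrm i\partial)g=p(\boldsymbol\lambda)g\qquad\text{for all symmetric polynomials }p. \tag{6.1}$$
These elements are eigenfunctions of $H_\gamma$ on the circle with eigenvalue $\sum_j\lambda_j^2$. If the $\lambda_j$ are distinct, they are linear combinations of the $\psi_{w\boldsymbol\lambda}$.

*Proof.* By Prop. 2.6 and the spectral theorem, we may identify $\mathfrak h_N$ with $L^2(\Omega,\mu)$ for a finite measure $\mu$, so that $t(u)$ is multiplication by a function $\tau(u,\omega)$.

Let $\varphi$ be a test function on the open cube, and let $h=\sum_wp_w(X)w\in\mathfrak H_N$. For $f\in\mathfrak p_N$,
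$$\int\varphi\,P_\gamma^{-1}(hf)=\sum_w\int\big(p_w(\partial)\varphi\big)\,P_\gamma^{-1}(wf).$$
By Lemma 3.2 this functional of $f$ is bounded, so it equals $\int k_{\varphi,h}f\,\mathrm d\mu$ for some $k_{\varphi,h}\in L^2(\mu)$.

Put $k_\varphi(u)=k_{\varphi,Q(u)}$. This is a polynomial in $u$ of degree at most $N$, and its coefficient of $u^N$ is $(-1)^Nk_{\varphi,1}$. The functions in Lemma 6.1 span a dense subspace, so for each $u$
$$\tau(u)\,k_\varphi(u)=e^{uL}k_\varphi(u+\gamma)+k_{\varphi,h(u)}\qquad\mu\text{-a.e.} \tag{6.2}$$

Restrict $\varphi$ to a countable set which is dense among test functions in the $C^N$-norm. After discarding a null set, (6.2) holds at every $\omega$ for all these $\varphi$ and all $u\in\mathbb Q$. Since $P_\gamma^{-1}$ is injective, we may also assume that at each $\omega$ some $k_{\varphi,1}$ is nonzero.

Fix $\omega$. Whenever $k_\varphi\not\equiv0$, Eqn. (6.2) writes $\tau$ as $e^{uL}R_1(u)+R_2(u)$, with $R_1,R_2$ rational and
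$$R_1(u)=\frac{k_\varphi(u+\gamma)}{k_\varphi(u)}.$$
Such an expression is unique. The ratio of two nonzero $k_\varphi$ is therefore a periodic rational function, hence constant. We conclude that
$$k_\varphi(u)=q(u,\omega)\,k_{\varphi,1}\quad\text{for all }\varphi,\qquad q(u,\omega)=\prod_j(v_j(\omega)-u),$$
where $q$ has measurable coefficients and is determined by $\tau(\cdot,\omega)$.

Let $\Omega_C$ be the set where these coefficients are bounded by $C$. For $f\in L^2(\Omega_C)$ we have shown that, as distributions,
$$\prod_j(-\partial_j-u)\,P_\gamma^{-1}f=P_\gamma^{-1}\big(q(u,\cdot)f\big).$$
By Lemma 6.2, $L^2(\Omega_C)$ is finite-dimensional. So $\mu$ is purely atomic, the joint eigenspaces are finite-dimensional, and (6.1) holds on each of them with $\lambda_j=\mathrm iv_j$.

Eqn. (6.1) implies $\prod_k(\partial_j+v_k)g=0$ for every $j$, so $g$ is an exponential polynomial. For distinct $\lambda_j$ it is a combination of plane waves, whose wavenumbers are permutations of $\boldsymbol\lambda$ by (6.1).

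By Sect. 3.2, $f=P_\gamma g$ is continuous and satisfies the eigenvalue equation and the jump conditions in the open cube. Every rotation of $f$ lies in the same eigenspace by Prop. 2.6, and so has the same properties. Every point of the torus can be rotated into the open cube. Hence $f$ has these properties on the whole torus. ∎

### 6.2 The Bethe wavefunctions

Let $\mathcal S$ be the symmetrizer. The Bethe wavefunction $\Psi_{\boldsymbol\lambda}=\mathcal S\psi_{\boldsymbol\lambda}$ is entire and symmetric in $\boldsymbol\lambda$ [V1, Sect. 3.7], and $\Psi_{\boldsymbol\lambda}(0)=1$. It is thus an entire function $\Psi[q]$ of the coefficients of $q(u)=\prod_j(v_j-u)$. Put
$$\tau_q(u)=\frac{e^{uL}q(u+\gamma)+q(u-\gamma)}{q(u)}.$$
For distinct $\lambda_j$, the function $\tau_q$ is entire precisely when the Bethe ansatz equations hold [V1, Sect. 2.5]:
$$e^{\mathrm i\lambda_jL}=\prod_{k\ne j}\frac{\lambda_j-\lambda_k+\mathrm i\gamma}{\lambda_j-\lambda_k-\mathrm i\gamma},\qquad j=1,\dots,N.$$

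**Theorem 6.4 (Completeness for bosons).** Let $\gamma\ne0$ be real. The $\Psi_{\boldsymbol\lambda}$, for those $\boldsymbol\lambda\in\mathbb C^N/S_N$ for which $\tau_q$ is entire, form an orthogonal basis of $\mathcal H_N$ consisting of eigenfunctions of $H_\gamma$.

*Proof.* For distinct $u,v_1,\dots,v_N$, the algebraic Bethe ansatz [V1, Sect. 2.5] gives
$$t(u)\Psi[q]=\tau_q(u)\Psi[q]+\sum_j\frac{\operatorname{Res}_{v_j}\tau_q}{v_j-u}\,\Psi[q_{v_j}],\qquad q_z(\zeta)=(\zeta-u)\,\frac{q(\zeta)-q(z)}{\zeta-z}.$$
Note that $q_{v_j}$ is $q$ with the root $v_j$ replaced by $u$. The sum equals
$$\frac1{2\pi\mathrm i}\oint\frac{\tau_q(z)}{z-u}\,\Psi[q_z]\,\mathrm dz,$$
where the contour encloses the $v_j$ but not $u$. In this form the identity extends by continuity to repeated roots.

If $\tau_q$ is entire, the integral vanishes, and $\Psi[q]$ is a joint eigenfunction with eigenvalue $\tau_q$. Conversely, let $\Psi[q]$ be a joint eigenfunction. Apply $\prod_j(-\partial_j-u)$ on an alcove. This kills each $\Psi[q_z]$, so the eigenvalue is $\tau_q$, which is therefore entire. Different $q$ give different $\tau_q$, and hence orthogonal eigenfunctions.

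The eigenspaces in Thm. 6.3 are stable under $S_N$. It remains to show that a symmetric $f=P_\gamma g$ satisfying (6.1) is a multiple of $\Psi_{\boldsymbol\lambda}$. After subtracting a multiple, we may assume $f(0)=0$.

On $\mathfrak H_N\mathcal S\cong\mathbb C[X]$, the element $s_j-1$ acts by
$$p\mapsto-\Big(1+\frac\gamma{X_j-X_{j+1}}\Big)(p-s_j\cdot p).$$
So for any polynomial $p$ we have $\mathcal Sp\mathcal S=\tilde p\mathcal S$ with $\tilde p$ symmetric. Then
$$(p(-\partial)g)(0)=(pf)(0)=(\mathcal Spf)(0)=\tilde p(\mathbf v)f(0)=0.$$
All derivatives of $g$ vanish at $0$, so $g=0$. ∎

**Example 6.5 ($N=2$).** Repeated roots cannot be discarded in the attractive case. For $\lambda_1=\lambda_2=\lambda$, the function $\tau_q$ is entire precisely when $e^{\mathrm i\lambda L}=-1$ and $\gamma L=-4$. At this coupling the basis contains the functions
$$\Psi_{\lambda,\lambda}=e^{\mathrm i\lambda(x_1+x_2)}\Big(1-\frac2L|x_1-x_2|\Big).$$

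## 7 Conclusions and some open problems

**Yang-Baxter algebra.** The operators $a,b^+,c^+$ come from the $\mathfrak{gl}_n$ monodromy matrix, whereas $d,b^-,c^-$ come from its cofactors. For $n=2$ the cofactors are again entries up to sign, which is why the distinction is invisible on symmetric functions. Thm. 4.4 describes the relations in each sector, and (R3) depends on the sector. We have not given a presentation in terms of Vlaar's six families alone which is independent of $N$.

**Completeness.** Thm. 6.3 shows that the coordinate Bethe ansatz for distinguishable particles [Y] produces an eigenbasis. It does not say that the coefficients of the $\psi_{w\boldsymbol\lambda}$ are always given by the nested Bethe ansatz.

**Other boundary conditions.** The proof of Thm. 6.3 rests on a commuting normal family and a $TQ$-equation. It would be interesting to carry it over to attractive particles between reflecting walls.
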